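\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage{tikz}
\usepackage[left=3.5cm,right=3.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\vv}[1]{\mathsf{#1}}
\newcommand{\ld}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\free}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\luk}{\L ukasiewicz}

\begin{document}
\title[The unification type of the Full Lambek calculus]{The unification type of the Full Lambek calculus and related logics}
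\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Full Lambek calculus has nullary unification type, and that so do its extensions with exchange and weakening, multiplicative-additive linear logic, and the monoidal t-norm logic MTL. In fact, a single inequality in three variables is nullary in every variety of residuated lattices or FL-algebras that contains one specific countable chain. The inequality comes from a pointed rational polyhedron that is not strongly regular, and the chain is a deformation of a Wajsberg hoop. By the same method, pseudo MV-algebras and lattice-ordered groups have nullary type.
\end{abstract}
\maketitle

\section{Introduction}
The Full Lambek calculus $\mathbf{FL}$ is what remains of the sequent calculus for intuitionistic logic when exchange, weakening and contraction are removed. Its axiomatic extensions, the substructural logics, correspond to varieties of residuated lattices with an additional constant \cite{GJKO}. Restoring exchange, weakening, or both gives the basic systems $\mathbf{FL}_e$, $\mathbf{FL}_w$ and $\mathbf{FL}_{ew}$. Further axioms lead to multiplicative-additive linear logic, to the logic $\mathbf{MTL}$ of left-continuous t-norms \cite{EG01}, and to \luk\ logic.

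A unifier of a formula is a substitution that turns it into a theorem. The unification type of a logic measures how well the unifiers of a formula can be described by the most general ones among them. In the best cases, the unitary and the finitary one, they are all instances of finitely many substitutions. This is the basis of Ghilardi's approach to the admissible rules of intuitionistic logic, whose type is finitary \cite{Gh99}. In the worst case, the nullary one, some unifier is not an instance of any maximally general unifier.

Types have been computed for a number of strong substructural logics. Dzik showed that the logics of $k$-potent hoops and BL-algebras are unitary \cite{Dz08}, and Aglian\`o and Ugolini obtained the same for product logic and some of its relatives \cite{AU23}. Abelian lattice-ordered groups are unitary by Beynon's description of the projective ones \cite{Be77}. On the negative side, Marra and Spada proved that \luk\ logic is nullary \cite{MS13}, and Abbadini and Spada showed that two variables suffice for this \cite{AS25}. Ugolini established a duality between finitely presented Wajsberg hoops and pointed rational polyhedra, and deduced that the positive fragment of \luk\ logic is nullary too \cite{Ug22}.

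As far as we know, the types of $\mathbf{FL}$, $\mathbf{FL}_e$, $\mathbf{FL}_w$, $\mathbf{FL}_{ew}$ and $\mathbf{MTL}$ have remained undetermined. They cannot be read off from the results above, because nullarity does not pass to weaker logics: intuitionistic logic itself has nullary extensions \cite{Gh04}. Nor does the known example carry over. The proofs in \cite{MS13,Ug22,AS25} use unifiers that wind around the boundary of the unit square, which is defined by $x\lor\neg x\lor y\lor\neg y$. Since $\mathbf{FL}_{ew}$ has the disjunction property, there every unifier of this formula sends $x$ or $y$ to a constant, and the formula is finitary.

In this paper we show that all five logics are nullary. More precisely, we exhibit an inequality in three variables and a countable chain $\alg D$ such that the inequality is nullary in \emph{every} variety of residuated lattices or FL-algebras containing $\alg D$ (Theorem \ref{thm:main}). The chain is commutative, integral and involutive. Hence the result covers every substructural logic contained in involutive $\mathbf{MTL}$, the positive fragments of these logics, and multiplicative-additive linear logic.

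Our starting point is the geometry of \cite{Ug22}. By that work, every rational polyhedron in the unit cube that contains the vertex $(1,\dots,1)$ can be defined without the constant $0$, but unifiers in Wajsberg hoops reach only its strongly regular part. The second phenomenon was discovered for \luk\ logic by Je\v r\'abek \cite{Je10}; see also Cabrer \cite{Ca15}. We take a triangle with a segment attached, placed so that no unifier can enter the segment. We then alter the operations of a Wajsberg chain by an infinitesimal amount. In the altered chain a unifier can move along the segment, but only by a number of infinitesimal steps that is bounded in terms of its size. On the other hand, a suitable generalization always goes one step further, so maximality is never reached.

The device of playing the iterates of a monotone term against a bound that depends on the unifier comes from Je\v r\'abek's proof that the modal logic $\mathbf K$ is nullary \cite{Je15}, where the bound is the modal depth. Kowalski and Metcalfe use similar iterations to refute coherence \cite{KM19}. Here the bound is supplied by polyhedral geometry and is checked in a single algebra, which is why one proof serves for so many logics.

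Finally, we use homeomorphisms of the circle to obtain noncommutative deformations. These show that pseudo MV-algebras and lattice-ordered groups are nullary, together with all larger varieties (Theorems \ref{thm:pmv} and \ref{thm:lg}).

\section{Preliminaries}
We refer to \cite{GJKO} for residuated lattices and to \cite{CDM,Mu11} for MV-algebras.

A \emph{residuated lattice} is an algebra $(A,\land,\lor,\cdot,\ld,/,1)$ consisting of a lattice and a monoid such that
$$x\cdot y\le z\quad\text{iff}\quad y\le x\ld z\quad\text{iff}\quad x\le z/y.$$
An \emph{FL-algebra} has in addition an arbitrary constant $0$, and an \emph{FL-term} is a term in this signature. In the commutative case $x\ld y=y/x$, and we also write $x\to y$. An algebra is \emph{integral} if $1$ is its top element. The variety $\vv{FL}_{ew}$ consists of the commutative integral FL-algebras with bottom element $0$. Its chains generate $\vv{MTL}$, and those of its chains that satisfy $(x\to0)\to0\approx x$ generate $\vv{IMTL}$. A lattice-ordered group, or \emph{$\ell$-group}, is a residuated lattice with $x\ld y=x^{-1}y$ and $y/x=yx^{-1}$. We write $\alg R$ for the additive $\ell$-group of the reals.

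Let $1$ be a positive element of a totally ordered abelian group. The interval $[0,1]$ is an MV-algebra under
\begin{equation}\label{eq:luk}
x\odot y=\max(0,x+y-1),\qquad x\to y=\min(1,1-x+y),
\end{equation}
and its $0$-free reduct is a Wajsberg hoop. On the real unit interval, FL-terms define \emph{McNaughton functions}, which are continuous and piecewise affine with integer coefficients. Given finitely many of them on $[0,1]^k$, there is a triangulation of the cube with rational vertices such that each function agrees on each simplex with an affine function having integer coefficients.

A \emph{rational polyhedron} is a finite union of polytopes with rational vertices. A rational polyhedron in $[0,1]^k$ is \emph{pointed} if it contains $(1,\dots,1)$. The pointed ones are precisely the solution sets of $0$-free identities (\cite[Lemma 3.7]{Ug22}, building on \cite{AP02}). A rational polyhedron is \emph{strongly regular} if it is a finite union of rational polytopes whose affine hulls contain integer points \cite{Ca15}. Under the duality of \cite{Ug22}, the finitely generated subalgebras of free Wajsberg hoops correspond to the connected, strongly regular pointed polyhedra \cite[Theorem 5.8]{Ug22}. We will need a local version of one half of this theorem, which we prove directly in Section \ref{sec:poly}.

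Let $\vv V$ be a variety, and write $\free_{\vv V}(Y)$ for its free algebra over $Y$. A \emph{unification problem} is a finite set of identities in a finite set $Y$ of variables; an inequality $p\le q$ stands for $p\lor q\approx q$. A \emph{unifier} is a homomorphism $\sigma\colon\free_{\vv V}(Y)\to\free_{\vv V}(Z)$, with $Z$ finite and nonempty, that equates the two sides of each identity. For homomorphisms $\sigma,\theta$ from $\free_{\vv V}(Y)$ to free algebras, we write $\sigma\preceq\theta$, and call $\theta$ \emph{more general} than $\sigma$, if $\sigma=\alpha\circ\theta$ for some homomorphism $\alpha$.

A set of unifiers is \emph{complete} if every unifier is below one of its members. A problem is \emph{unitary}, \emph{finitary} or \emph{infinitary} if it has a complete set of pairwise incomparable unifiers with, respectively, one element, finitely many but more than one, or infinitely many. A unifiable problem with no such set is \emph{nullary}, and $\vv V$ is nullary if it has a nullary problem. See \cite{BS01}, and \cite{Gh97} for the equivalent formulation by projective algebras. Every member $\theta$ of a complete set of pairwise incomparable unifiers is \emph{maximal}, meaning that $\theta\preceq\theta'$ implies $\theta'\preceq\theta$ for all unifiers $\theta'$. Thus, if a problem is not nullary, each of its unifiers lies below a maximal one.

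The following terminology lets us treat different languages at once.
\begin{definition}
A variety $\vv V$ whose signature includes $\land,\lor,\cdot,\ld,1$ is \emph{monotone} if, in all its members, $\land$ and $\lor$ are lattice operations and both $x\cdot y$ and $x\ld y$ are order-preserving in $y$. We say that $\vv V$ contains an FL-algebra $\alg A$ \emph{up to signature} if some member of $\vv V$ has the same $\{\land,\lor,\cdot,\ld,1\}$-reduct as $\alg A$, and all its other basic operations are term operations of $\alg A$.
\end{definition}
All varieties of residuated lattices and of FL-algebras are monotone. A variety of residuated lattices that contains the $0$-free reduct of $\alg A$ contains $\alg A$ up to signature.

\section{A pointed polyhedron}\label{sec:poly}
Write $t^3$ for $t\cdot(t\cdot t)$, and consider the $0$-free term
$$f(t)=\big(t\ld(t\ld t^3)\big)\land\big((t\ld t^3)\ld t\big).$$

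\begin{lemma}\label{lem:P}
The set of solutions $(t,x)\in[0,1]^2$ of $x\le t\lor(f(t)\cdot x)$ is the pointed rational polyhedron
$$\mathscr P=\{(t,x): x\le t\}\cup\{(t,x):t=\half\}.$$
\end{lemma}
\begin{proof}
In $[0,1]$ we have $t\to t^3=\max(1-t,2t-1)$. Hence $f(t)=1$ exactly when $t\in\{\half,1\}$, and all points of $\mathscr P$ are solutions. Conversely, take a solution with $x>t$. Then $0<x\le f(t)\odot x$, which forces $f(t)=1$. Since $t<1$, we get $t=\half$.
\end{proof}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\fill[gray!30] (0,0) -- (4,0) -- (4,4) -- cycle;
\draw[dotted] (0,0) -- (0,4) -- (4,4);
\draw[line width=1pt] (0,0) -- (4,0) -- (4,4) -- cycle;
\draw[line width=1.5pt] (2,2) -- (2,4);
\draw[dotted] (2,0) -- (2,2);
\fill (4,4) circle (0.08);
\node at (4.7,4) {$(1,1)$};
\node at (2,-0.4) {$\frac12$};
\node at (4,-0.4) {$t$};
\node at (-0.4,4) {$x$};
\end{tikzpicture}
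\end{center}
\caption{The polyhedron $\mathscr P$.}
\label{fig:P}
\end{figure}

The line $t=\half$ has no integer points, so $\mathscr P$ fails to be strongly regular along the segment in Figure \ref{fig:P}. The construction in \cite[Lemma 6.7]{Ug22} discards this segment: every unifier of our inequality in Wajsberg hoops also unifies $x\le t$. We now show that the same happens in small neighbourhoods of the half-integer points, and hence in a single countable chain.

Let $\half\Z+\Z\eps$ be the lexicographically ordered group in which $\eps$ is a positive infinitesimal. Its interval
$$C=\{n\eps:n\ge0\}\cup\{\half+n\eps:n\in\Z\}\cup\{1-n\eps:n\ge0\}$$
carries an MV-algebra $\alg C$ with the operations (\ref{eq:luk}). This is one of Komori's chains \cite{Ko81}, and its $0$-free reduct is the Wajsberg hoop called $\alg C^\omega_2$ in \cite{Ug22}.

The elements of $C^k$ are the tuples $\mathbf p+\eps\mathbf v$, with $\mathbf p\in\{0,\half,1\}^k$ and $\mathbf v\in\Z^k$, such that $\mathbf p+\delta\mathbf v\in[0,1]^k$ for all small real $\delta>0$.

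\begin{lemma}\label{lem:transfer}
Let $s$ be an FL-term and let $\mathbf p+\eps\mathbf v\in C^k$. If $s(\mathbf p+\eps\mathbf v)=a+n\eps$ in $\alg C$, then $s(\mathbf p+\delta\mathbf v)=a+n\delta$ in $[0,1]$ for all sufficiently small $\delta>0$.
\end{lemma}
\begin{proof}
The map $b+m\eps\mapsto b+m\delta$ is additive and fixes $1$. Evaluating $s$ by (\ref{eq:luk}) involves finitely many comparisons, and the map preserves all of them when $\delta$ is small.
\end{proof}

\begin{proposition}\label{prop:local}
Let $X$ and $T$ be FL-terms in $k\ge1$ variables. If $\alg C\models X\le T\lor(f(T)\cdot X)$, then $\alg C\models X\le T$.
\end{proposition}
\begin{proof}
Let $w$ be the term $X\ld\big(T\lor(f(T)\cdot X)\big)$, so that $\alg C\models w\approx1$. Choose a rational triangulation of $[0,1]^k$ on whose simplices $w$ and $T$ are affine with integer coefficients. Fix $\mathbf p\in\{0,\half,1\}^k$, and let $S$ be a $k$-dimensional simplex of the triangulation that contains $\mathbf p$.

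Let $\mathbf q$ be a vertex of $S$. Some positive multiple $\mathbf v$ of $\mathbf q-\mathbf p$ is an integer vector, and $\mathbf p+\eps\mathbf v\in C^k$. By Lemma \ref{lem:transfer}, $w(\mathbf p+\delta\mathbf v)=1$ for all small $\delta>0$. Since $w$ is affine on $S$, it follows that $w(\mathbf q)=1$. This holds for every vertex, so $w=1$ on $S$. By Lemma \ref{lem:P}, the pair $(T,X)$ maps $S$ into $\mathscr P$.

An affine function with integer coefficients cannot be constantly $\half$ on a $k$-dimensional simplex. Therefore $T\neq\half$ on a dense subset of $S$. On this subset $X\le T$, and by continuity $X\le T$ on all of $S$.

The $k$-dimensional simplices containing $\mathbf p$ cover a neighbourhood of $\mathbf p$ in the cube. Thus, for any $\mathbf p+\eps\mathbf v\in C^k$, we have $X(\mathbf p+\delta\mathbf v)\le T(\mathbf p+\delta\mathbf v)$ for all small $\delta>0$. Lemma \ref{lem:transfer} now gives $X(\mathbf p+\eps\mathbf v)\le T(\mathbf p+\eps\mathbf v)$.
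\end{proof}

\section{Deformations}
In this section we show that Proposition \ref{prop:local} survives, up to a bounded error, in algebras that are close to $\alg C$. We then construct two such algebras.

\begin{definition}
Let $\alg S$ be $\alg C$ or $\alg R$, and put $\iota=\eps$ in the first case and $\iota=1$ in the second. Let $\alg A$ be an algebra with the same signature as $\alg S$. A map $h\colon A\to S$ is an \emph{almost homomorphism} if it preserves the constants and there is $c\in\mathbb N$ such that
$$|h(a\circ b)-(h(a)\circ h(b))|\le c\iota$$
for all $a,b\in A$ and all basic binary operations $\circ$.

A \emph{deformation of $\alg C$} is an FL-algebra $\alg A$ that has a subalgebra isomorphic to $\alg C$, together with an almost homomorphism $h\colon A\to C$.
\end{definition}

\begin{lemma}\label{lem:lip}
Let $h\colon A\to S$ be an almost homomorphism. For each term $s$ in $k$ variables there is $N_s\in\mathbb N$ such that $|h(s^{\alg A}(\mathbf a))-s^{\alg S}(h(\mathbf a))|\le N_s\iota$ for all $\mathbf a\in A^k$.
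\end{lemma}
\begin{proof}
Every basic binary operation of $\alg S$ satisfies $|(x\circ y)-(x'\circ y')|\le|x-x'|+|y-y'|$. So we may take $N_s=0$ for variables and constants, and $N_{s\circ s'}=N_s+N_{s'}+c$.
\end{proof}

To a term $g(t,\mathbf u)$ in the signature $\{\land,\lor,\cdot,\ld,1\}$ we associate the inequality
\begin{equation}\label{eq:sigma}
\Sigma_g:\qquad x\le t\lor\big(g(t,\mathbf u)\ld(f(t)\cdot x)\big).
\end{equation}
Wherever $g\approx1$ holds, this is the inequality of Lemma \ref{lem:P}.

\begin{proposition}\label{prop:bound}
Let $(\alg A,h)$ be a deformation of $\alg C$, and suppose that $\alg C\models g\approx1$. Let $X,T,\mathbf U$ be FL-terms in $k\ge1$ variables whose substitution for $x,t,\mathbf u$ makes $\Sigma_g$ valid in $\alg A$. Then there is $N\in\mathbb N$ such that
$$h(X^{\alg A}(\mathbf a))\le h(T^{\alg A}(\mathbf a))+N\eps\qquad\text{for all }\mathbf a\in A^k.$$
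\end{proposition}
\begin{proof}
Since $\alg C$ embeds into $\alg A$, the substituted inequality is valid in $\alg C$, where it reduces to $X\le T\lor(f(T)\cdot X)$. By Proposition \ref{prop:local}, $X^{\alg C}(h(\mathbf a))\le T^{\alg C}(h(\mathbf a))$. By Lemma \ref{lem:lip} we can take $N=N_X+N_T$.
\end{proof}

Our main deformation is obtained by deleting the atom and the coatom of $\alg C$. On $D=C\setminus\{\eps,1-\eps\}$ define
$$x*y=\begin{cases}2\eps&\text{if }x\odot y=\eps,\\ x\odot y&\text{otherwise,}\end{cases}\qquad
x\Rightarrow y=\begin{cases}1-2\eps&\text{if }x\to y=1-\eps,\\ x\to y&\text{otherwise.}\end{cases}$$
Let $\alg D$ be the algebra on $D$ with product $*$, residual $\Rightarrow$, and the order and constants of $\alg C$.

\begin{lemma}\label{lem:D}
The algebra $\alg D$ is a chain in $\vv{IMTL}$. With the inclusion map $D\to C$, it is a deformation of $\alg C$.
\end{lemma}
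\begin{proof}
In $\alg C$, the equality $x\odot y=1-\eps$ requires one factor to be $1-\eps$, and $x\to y=\eps$ requires $x=1-\eps$ or $y=\eps$. Hence $D$ is closed under the two operations. Moreover, $x*y$ is the least element of $D$ above $x\odot y$, and $x\Rightarrow y$ is the greatest element of $D$ below $x\to y$. So for $x,y,z\in D$,
$$x*y\le z\iff x\odot y\le z\iff y\le x\to z\iff y\le x\Rightarrow z.$$

The operation $*$ is commutative with unit $1$, so associativity only needs to be checked for $x,y,z\le1-2\eps$. In this case $2\eps\odot z=0=\eps\odot z$, whence $(x*y)\odot z=x\odot y\odot z$. Thus $(x*y)*z$ is the least element of $D$ above $x\odot y\odot z$, and this description is symmetric in $x,y,z$. Since $x\Rightarrow0=1-x$, we conclude that $\alg D\in\vv{IMTL}$.

The operations of $\alg D$ differ from those of $\alg C$ by at most $\eps$, so the inclusion is an almost homomorphism. The elements $a+n\eps$ with $n$ even form a common subalgebra of $\alg C$ and $\alg D$, and this subalgebra is isomorphic to $\alg C$.
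\end{proof}

For the second deformation, let $\alg G$ be the $\ell$-group of all increasing bijections $\varphi$ of $\R$ such that $\varphi(y+1)=\varphi(y)+1$, under composition and the pointwise order. These are the lifts of the orientation-preserving homeomorphisms of the circle $\R/\Z$. The group contains all translations, and the integer translations are central. We write $[\varphi,\psi]=\varphi^{-1}\psi^{-1}\varphi\psi$. The next lemma is classical (see \cite{EHN81} for much finer results on commutators), and we include a short proof.

\begin{lemma}\label{lem:G}
\leavevmode
\begin{enumerate}
\item The map $\lambda(\varphi)=\varphi(0)$ is a lattice homomorphism and an almost homomorphism from $\alg G$ to $\alg R$.
\item There are $\varphi_1,\varphi_2,\varphi_3\in G$ and reals $0<\eta\le\eta'$ such that one of $[[\varphi_1,\varphi_2],\varphi_3]$ and its inverse, call it $\kappa$, satisfies $y+\eta\le\kappa(y)\le y+\eta'$ for all $y\in\R$.
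\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $\lambda$ preserves the lattice operations and the unit. For $y\in[0,1]$ we have $\varphi(0)\le\varphi(y)\le\varphi(0)+1$. By periodicity, $|\varphi(y)-y-\varphi(0)|\le1$ for all $y$. Taking $y=\psi(0)$ gives $|\lambda(\varphi\psi)-\lambda(\varphi)-\lambda(\psi)|\le1$. The bounds for the residuals follow by applying this to $\varphi(\varphi^{-1}\psi)$ and $(\psi\varphi^{-1})\varphi$.

(2) The group $\mathrm{SL}_2(\R)$ acts on the circle of rays in $\R^2$ by orientation-preserving homeomorphisms. Let $\varphi_1,\varphi_2,\varphi_3$ be lifts of the actions of
$$M_1=\begin{pmatrix}\sqrt2&0\\0&1/\sqrt2\end{pmatrix},\qquad M_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad M_3=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
One computes
$$[M_1,M_2]=\begin{pmatrix}1/2&0\\0&2\end{pmatrix},\qquad[[M_1,M_2],M_3]=\begin{pmatrix}-2&-3\\3/2&7/4\end{pmatrix}.$$
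The last matrix has trace $-1/4$ and determinant $1$, so it has no real eigenvalue and fixes no ray. Hence its lift $[[\varphi_1,\varphi_2],\varphi_3]$ has no fixed point, and either this lift or its inverse moves every point to the right. Call that map $\kappa$. The function $\kappa(y)-y$ is continuous, periodic and positive, which gives $\eta$ and $\eta'$.
\end{proof}

Consider the lexicographic product of $\half\Z$ and $\alg G$, and let $B$ be its interval from $0_B=(-1,\id)$ to the group unit $1_B=(0,\id)$. With the operations
$$y\cdot z=yz\lor0_B,\qquad y\ld z=y^{-1}z\land1_B,\qquad z/y=zy^{-1}\land1_B,$$
it becomes an FL-algebra $\alg B$. This is the standard interval construction of a pseudo MV-algebra \cite{Dv02,GT05}.

\begin{lemma}\label{lem:B}
With the map $h(a,\varphi)=1+a+\lfloor\varphi(0)\rfloor\eps$, the algebra $\alg B$ is a deformation of $\alg C$.
\end{lemma}
\begin{proof}
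The formula $h_0(a,\varphi)=a+\lfloor\varphi(0)\rfloor\eps$ defines a lattice homomorphism from the whole lexicographic product to $\half\Z+\Z\eps$. The map $h=1+h_0$ sends $0_B$ to $0$ and $1_B$ to $1$, so it sends $B$ into $C$. By the proof of Lemma \ref{lem:G}(1), $h_0(yz)$ is within $3\eps$ of $h_0(y)+h_0(z)$. Consequently $h_0(y^{-1}z)$ and $h_0(zy^{-1})$ are within $3\eps$ of $h_0(z)-h_0(y)$. Comparison with (\ref{eq:luk}) shows that $h$ is an almost homomorphism. Finally, the pairs $(a,\varphi)\in B$ in which $\varphi$ is an integer translation form a subalgebra isomorphic to $\alg C$.
\end{proof}

\section{Nullary varieties}
Proposition \ref{prop:bound} limits what a single unifier can reach. The next lemma shows that a maximal unifier would have to reach all the iterates of a monotone term.

\begin{lemma}\label{lem:unfold}
Let $\vv V$ be a variety with a lattice reduct. Let $a(\mathbf y)$ and $r(x,\mathbf y)$ be terms, where $\mathbf y=(y_1,\dots,y_m)$ with $m\ge1$, and suppose that $r$ is order-preserving in $x$ throughout $\vv V$. Define
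$$a_0=a,\qquad a_{n+1}=a_n\lor r(a_n,\mathbf y).$$
If the problem $x\le a\lor r$ is not nullary in $\vv V$, then it has a unifier $\theta$, say in $k$ variables, with the following property. For all $\alg A\in\vv V$, $\mathbf b\in A^m$ and $n\in\mathbb N$ there is $\mathbf c\in A^k$ such that
$$\theta(x)(\mathbf c)=a_n(\mathbf b)\qquad\text{and}\qquad\theta(y_i)(\mathbf c)=b_i\quad(i=1,\dots,m).$$
\end{lemma}
\begin{proof}
Let $\sigma_n\colon\free_{\vv V}(x,\mathbf y)\to\free_{\vv V}(\mathbf y)$ send $x$ to $a_n$ and fix $\mathbf y$. Let $\rho$ be the endomorphism of $\free_{\vv V}(x,\mathbf y)$ that sends $x$ to $x\lor r$ and fixes $\mathbf y$. Then $\sigma_{n+1}=\sigma_n\circ\rho$.

The map $\sigma_0$ is a unifier. As the problem is not nullary, there is a maximal unifier $\theta$ with $\sigma_0\preceq\theta$. Take a new variable $s$ and put
$$\theta'(x)=\theta(x)\lor(s\land\theta(r)),\qquad\theta'(y_i)=\theta(y_i).$$
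Since $\theta(x)\le\theta'(x)$, we have $\theta(r)\le\theta'(r)$. Therefore
$$\theta'(x)\le\theta(x)\lor\theta(r)\le\theta(a)\lor\theta(r)\le\theta'(a)\lor\theta'(r),$$
and $\theta'$ is a unifier.

Substituting $\theta(x)$ for $s$ turns $\theta'$ into $\theta$. Hence $\theta\preceq\theta'$, and by maximality $\theta'\preceq\theta$. Substituting $\theta(r)$ for $s$ turns $\theta'$ into $\theta\circ\rho$. Hence $\theta\circ\rho\preceq\theta'\preceq\theta$. Now if $\sigma_n\preceq\theta$, then
$$\sigma_{n+1}=\sigma_n\circ\rho\preceq\theta\circ\rho\preceq\theta.$$
By induction, for every $n$ there is $\alpha_n$ with $\sigma_n=\alpha_n\circ\theta$. If $z_1,\dots,z_k$ are the variables of $\theta$, the tuple with entries $c_j=\alpha_n(z_j)(\mathbf b)$ is as required.
\end{proof}

In a monotone variety the lemma applies to $\Sigma_g$, with $a=t$ and $r=g\ld(f(t)\cdot x)$. We are ready for the main result.

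\begin{theorem}\label{thm:main}
Let $g(t,u)=((u\ld t)\ld t)\ld(u\lor t)$. The problem $\Sigma_g$ is nullary in every monotone variety that contains $\alg D$ up to signature. In particular, every variety of FL-algebras containing $\alg D$, and every variety of residuated lattices containing its $0$-free reduct, has nullary unification type.
\end{theorem}
\begin{proof}
MV-algebras satisfy $(u\to t)\to t\approx u\lor t$, so $\alg C\models g\approx1$. In $\alg D$, take $t=\half$ and $u=\half+\eps$. Then
$$u\Rightarrow t=1-2\eps,\qquad(u\Rightarrow t)\Rightarrow t=\half+2\eps,\qquad g(t,u)=1-2\eps.$$
Also $t^3=0$ and $t\Rightarrow t^3=t$, so $f(t)=1$. Thus $r$ sends $\half+j\eps$ to $\half+(j+2)\eps$ for every $j\in\Z$, and
\begin{equation}\label{eq:climb}
a_n(\half,\half+\eps)=\half+2n\eps\qquad\text{for all }n\in\mathbb N.
\end{equation}

Suppose that $\Sigma_g$ is not nullary in a variety as in the statement, and let $\theta$ be given by Lemma \ref{lem:unfold}. The functions induced on $D$ by $\theta(x),\theta(t),\theta(u)$ are given by FL-terms $X,T,U$, and substituting these makes $\Sigma_g$ valid in $\alg D$. By Lemma \ref{lem:D} and Proposition \ref{prop:bound}, there is $N$ such that $X(\mathbf c)\le T(\mathbf c)+N\eps$ for all $\mathbf c\in D^k$. By Lemma \ref{lem:unfold} and (\ref{eq:climb}), for each $n$ there is $\mathbf c\in D^k$ with $X(\mathbf c)=\half+2n\eps$ and $T(\mathbf c)=\half$. This is a contradiction when $2n>N$.
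\end{proof}

Because the problem is $0$-free, it also works when $0$ is interpreted outside $D$. Let $\alg D_\bot$ be the $\vv{MTL}$-chain obtained from the $0$-free reduct of $\alg D$ by adding a new, absorbing bottom element $\bot$, which interprets $0$.

\begin{proposition}\label{prop:bot}
The problem of Theorem \ref{thm:main} is nullary in every variety of FL-algebras containing $\alg D_\bot$.
\end{proposition}
\begin{proof}
Suppose not. Lemma \ref{lem:unfold} and (\ref{eq:climb}) give a unifier $\theta$ and tuples $\mathbf c_n\in D_\bot^k$ at which $\theta(x),\theta(t),\theta(u)$ take the values $\half+2n\eps$, $\half$, $\half+\eps$. For infinitely many $n$, the set $I$ of coordinates where $\mathbf c_n$ equals $\bot$ is the same.

Fix the variables indexed by $I$ at $\bot$, and let the others range over $D$. By induction, every term then defines either the constant function $\bot$ or a $0$-free term function of $\alg D$. For $\theta(x),\theta(t),\theta(u)$ the second case must occur. We obtain terms $X,T,U$ that make $\Sigma_g$ valid in $\alg D$ and such that $X-T$ takes the value $2n\eps$ for infinitely many $n$. This contradicts Proposition \ref{prop:bound}.
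\end{proof}

In the second deformation the iterates are driven by the failure of commutativity.

\begin{theorem}\label{thm:pmv}
Let $g(t,u,v)=(u\cdot v)\ld(v\cdot u)$. The problem $\Sigma_g$ is nullary in every monotone variety that contains $\alg B$ up to signature. In particular, pseudo MV-algebras have nullary unification type.
\end{theorem}
\begin{proof}
Clearly $\alg C\models g\approx1$. The inverse of a commutator is a commutator, so the map $\kappa$ of Lemma \ref{lem:G} has the form $[\varphi,\psi]$. Composing $\varphi$ and $\psi$ with integer translations does not change their commutator, so we may assume $\varphi,\psi\le\id$.

In $\alg B$ take $t=(-\half,\id)$, $u=(0,\varphi)$ and $v=(0,\psi)$. Then $f(t)=1_B$ and $g(t,u,v)=(0,\kappa^{-1})$. Hence $a_n(t,u,v)=(-\half,\kappa^n)$. For the map $h$ of Lemma \ref{lem:B} we get
$$h(t)=\half,\qquad h(a_n(t,u,v))\ge\half+\lfloor n\eta\rfloor\eps.$$
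If $\Sigma_g$ were not nullary, Lemma \ref{lem:unfold} would give a single unifier that attains all these values. This contradicts Proposition \ref{prop:bound}.
\end{proof}

We turn to $\ell$-groups. Here polyhedra are replaced by rational cones, as in \cite{Be77}. Every cone contains the origin, so strong regularity no longer excludes any point. Instead, we exclude a point by means of a nilpotent group, and use the fact that the image of a unifier is closed.

In the language of residuated lattices, write $y^{-1}$ for $y\ld1$ and $|y|$ for $y\lor y^{-1}$, and define commutators as before. Let
$$d(y_1,y_2,y_3,u,v)=|[[y_1,y_2],y_3]|\cdot|[u,v]|^{-1}.$$

\begin{theorem}\label{thm:lg}
The problem $x\le1\lor(d\cdot x)$ is nullary in every variety of residuated lattices that contains all $\ell$-groups. In particular, $\ell$-groups have nullary unification type.
\end{theorem}
\begin{proof}
Suppose not, and apply Lemma \ref{lem:unfold} with $a=1$ and $r=d\cdot x$. Let $X,U,W$ be terms in $k$ variables representing $\theta(x),\theta(u),\theta(v)$. Let $\mathscr Q\subseteq\R^3$ be the image of the map that $(X,U,W)$ defines in $\alg R$. The space $\R^k$ is a finite union of polyhedral cones on which this map is linear. So $\mathscr Q$ is a finite union of polyhedral cones; in particular it is closed, and stable under multiplication by positive reals.

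We claim that $(1,1,\sqrt2)\in\mathscr Q$. Let $m$ be a positive integer. In $\alg G$, assign to $y_1,y_2,y_3$ the maps of Lemma \ref{lem:G}(2), and to $u,v$ the translations by $m$ and by $\sqrt2\,m$. Translations commute, so $d$ takes the value $\kappa$ and $a_n$ takes the value $\kappa^n$. Choose $n$ with $m\le\kappa^n(0)\le m+\eta'$. By Lemma \ref{lem:unfold}, there is $\mathbf c\in G^k$ at which $X$ equals $\kappa^n$ and $U,W$ equal the two translations. Now apply Lemma \ref{lem:lip} to $\lambda$. It shows that the point $(X,U,W)(\lambda(\mathbf c))$ of $\mathscr Q$ lies within a distance of $(m,m,\sqrt2\,m)$ that is bounded independently of $m$. Dividing by $m$ and letting $m$ tend to infinity proves the claim.

Choose $\mathbf w\in\R^k$ with $X(\mathbf w)=U(\mathbf w)=1$ and $W(\mathbf w)=\sqrt2$. Let $j\colon\R\to\R$ be a $\mathbb Q$-linear map with $j(1)=0$ and $j(\sqrt2)=1$. Order $\R\times\R$ lexicographically and put
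$$(p,q)(p',q')=(p+p',\,q+q'+p\,j(p')).$$
Since $p\,j(p')$ is additive in each argument, this is a totally ordered group $\alg H$, with unit $e=(0,0)$. The first projection is a homomorphism of $\ell$-groups onto $\alg R$. Its kernel is central and contains all commutators.

Evaluate the variables of $\theta$ in $\alg H$ at $(w_1,0),\dots,(w_k,0)$. The values of $U$ and $W$ have first coordinates $1$ and $\sqrt2$, so they do not commute. All double commutators in $\alg H$ are trivial. Therefore $\theta(d)<e$. The value of $X$ has first coordinate $1$, so $X>e$. As the order is total, $e\lor(\theta(d)\cdot X)<X$. This is impossible, since $\theta$ is a unifier and $\alg H$ belongs to the variety.
\end{proof}

\section{Applications to logic}
Let $\mathbf L$ be a substructural logic and $\vv V$ its variety of FL-algebras. A formula $p\ld q$ is a theorem of $\mathbf L$ exactly when $\vv V\models p\le q$, and provable equivalence is equality in the free algebras of $\vv V$ \cite{GJKO}. So the unifiers of $\Sigma_g$ in $\vv V$ are the unifiers in $\mathbf L$ of the formula
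$$x\ld\Big(t\lor\big(g\ld(f(t)\cdot x)\big)\Big),$$
with the same preorder. The same holds for the positive, that is $0$-free, fragment of $\mathbf L$ and the variety generated by the $0$-free reducts of the members of $\vv V$. Since $\alg D\in\vv{IMTL}$, Theorem \ref{thm:main} gives the following.

\begin{corollary}
Every substructural logic contained in $\mathbf{IMTL}$ has nullary unification type, and so does its positive fragment. This applies to $\mathbf{FL}$, $\mathbf{FL}_e$, $\mathbf{FL}_w$ and $\mathbf{FL}_{ew}$, and to their distributive, semilinear and involutive versions, including $\mathbf{MTL}$ and $\mathbf{IMTL}$.
\end{corollary}

The logic $\mathbf{SMTL}$, which extends $\mathbf{MTL}$ by $\neg(x\land\neg x)$, is not contained in $\mathbf{IMTL}$. Its axioms hold in $\alg D_\bot$, so it is nullary by Proposition \ref{prop:bot}. We can also change the language or drop associativity.

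\begin{corollary}
The following have nullary unification type:
\begin{enumerate}
\item multiplicative-additive linear logic and affine logic, classical or intuitionistic, with or without the additive constants;
\item uninorm logic and involutive uninorm logic;
\item the nonassociative Full Lambek calculus with unit;
\item the variety of action lattices, that is, residuated lattices with a Kleene star.
\end{enumerate}
\end{corollary}
\begin{proof}
The corresponding varieties are monotone, and each contains $\alg D$ up to signature. Indeed, interpret the lattice bounds by $0$ and $1$, linear negation by $x\Rightarrow0$, multiplicative disjunction by $(x\Rightarrow0)\Rightarrow y$, and the Kleene star by the constant $1$. Now apply Theorem \ref{thm:main}.
\end{proof}

The two noncommutative theorems reach varieties defined by divisibility or cancellativity (see \cite{GT05,GJKO} for the definitions).

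\begin{corollary}
The varieties of pseudo BL-algebras, of GMV-algebras and GBL-algebras (integral or not), and of cancellative residuated lattices have nullary unification type.
\end{corollary}
\begin{proof}
The last variety contains all $\ell$-groups, and the others contain $\alg B$ or its $0$-free reduct. Apply Theorems \ref{thm:lg} and \ref{thm:pmv}.
\end{proof}

The next example shows why our problems give no information when both exchange and contraction are present.

\begin{example}\label{ex:contr}
Let $\vv V$ be a variety of commutative FL-algebras satisfying $(y\land1)^{n+1}\approx(y\land1)^n$ for some $n\ge1$. For $n=1$ this includes the algebras of $\mathbf{FL}_{ec}$. Write $\Sigma_g$ as $x\le q(x)$, and let $e=((x\to q(x))\land1)^n$. Then
$$e\cdot x=e\cdot((x\to q(x))\land1)\cdot x\le e\cdot q(x)\le q(e\cdot x).$$
So the substitution $\theta$ that sends $x$ to $e\cdot x$ and fixes the other variables is a unifier. Every unifier $\sigma$ satisfies $\sigma(e)=1$, hence $\sigma=\sigma\circ\theta$. Thus $\Sigma_g$ is unitary in $\vv V$.
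\end{example}

\section{Conclusions and future work}
The polyhedral geometry of Wajsberg hoops constrains unifiers in much larger varieties, for which no comparable duality is available. A point that unifiers cannot reach in a Wajsberg chain can be approached only to a bounded extent in a deformation of that chain. This determines the unification type of the basic substructural logics without contraction.

We have not determined the types of $\mathbf{FL}_c$, $\mathbf{FL}_{ec}$, or the relevance logic $\mathbf R$. By Example \ref{ex:contr}, the last two require a different problem. Lemma \ref{lem:unfold} uses both lattice operations, so the purely multiplicative fragments also need a new argument. Finally, our bounds concern the values that a unifier takes in one algebra, and not the identities that it unifies in the whole variety. For this reason they do not decide the exact unification type, in the sense of \cite{CM15}, of the logics considered here. That type is finitary for MV-algebras \cite{CM15} and unitary for Wajsberg hoops \cite{Ug22}.

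\end{document}
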